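\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Global solutions to semilinear equations on graphs]{The existence of global solutions to semilinear equations on infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the infinite locally finite graphs on which $\Delta u=f(x,u)$ is solvable for every $f$, a property for which sufficient conditions were given in \cite{HLZ}. We also prove that $\Delta u=f(u)$ is solvable for every continuous $f$ on every infinite quasi-transitive graph, and that for continuous monotone $f$ it is solvable on all infinite graphs if and only if $f$ is bounded or has a zero. In particular, $\Delta u=e^u$ has solutions on every infinite Cayley graph, but none on a certain graph of maximal degree four.
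\end{abstract}

\maketitle

\section{Introduction}

Whether a semilinear elliptic equation has a solution on the whole space is a basic question in analysis and geometry. In $\R^n$ the growth of the nonlinearity is an obstruction. By the theorem of Keller and Osserman \cite{Kel,Oss}, the equation $\Delta u=f(u)$ has no entire solution if $f$ is positive, increasing and grows fast enough. The standard example is $\Delta u=e^u$, which in $\R^2$ describes conformal metrics of constant negative curvature.

On an infinite graph $G=(V,E)$, we consider the semilinear equation
\begin{equation}\label{eq:gen}
\Delta u(x)=f(x,u(x)),\quad x\in V,
\end{equation}
and the autonomous equation
\begin{equation}\label{eq:aut}
\Delta u(x)=f(u(x)),\quad x\in V,
\end{equation}
where
$$\Delta u(x)=\sum_{y\sim x}(u(y)-u(x)).$$
\emph{Throughout the paper, graphs are infinite, connected, simple and locally finite.} A solution is any function $u:V\to\R$ satisfying the equation at every vertex.

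For particular nonlinearities, existence results under assumptions on the graph and the coefficients can be found in \cite{GLY,GJ,KeS}. The linear problem is completely understood. Ceccherini-Silberstein, Coornaert and Dodziuk \cite{CCD} proved that $\Delta u=g$ is solvable for every $g$ on every graph, and Kalmes \cite{Kal} gave another proof by Eidelheit's theorem. More generally, a Schr\"odinger operator $\Delta-q$ is surjective exactly when it annihilates no nonzero finitely supported function, see Koberstein and Schmidt \cite{KoS}.

The closest work to ours is the recent paper of Hua, Lin and Zhang \cite{HLZ}. Starting from the question whether $\Delta u=e^u$ is solvable on $\Z^2$, they proved that \eqref{eq:gen} is solvable for every $f$ if the graph splits into layers whose coupling operators are surjective. Their theorem applies to leafless trees, to the integer, triangular and hexagonal lattices, and to a class of Cayley graphs of groups $\Z\ltimes H$. This leaves two problems. On which graphs is \eqref{eq:gen} solvable for every $f$? And is an equation such as $\Delta u=e^u$ solvable on every graph, or at least on every Cayley graph? We settle both of them.

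Let $C_0(V)$ be the space of finitely supported functions. For a finite set $F\subset V$, possibly empty, put
$$\K(F)=\{\varphi\in C_0(V):\ \supp\Delta\varphi\subset F\cup\supp\varphi\}.$$
Thus $\varphi\in\K(F)$ if and only if $\Delta\varphi=q\varphi$ outside $F$ for some potential $q$. We define the \emph{hull} of $F$ by
$$\widehat F=F\cup\bigcup_{\varphi\in\K(F)}\supp\varphi.$$
The answer to the first problem is the following.

\begin{theorem}\label{thm:1}
For a graph $G$, the following are equivalent.
\begin{enumerate}[(a)]
\item The equation \eqref{eq:gen} has a solution for every function $f:V\times\R\to\R$.
\item The equation \eqref{eq:gen} has a solution whenever each $f(x,\cdot)$ is a polynomial of degree at most two.
\item The hull of the empty set is empty, and the hull of every finite set is finite.
\item There are an enumeration $x_1,x_2,\ldots$ of $V$ and functions $H_j:V\to\R$ such that
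$$\Delta H_j=\delta_{x_j}\ \ \text{on}\ V,\qquad H_j(x_i)=0\ \ \text{for}\ i\leqslant j.$$
\end{enumerate}
In this case, for every $f$ the map
\begin{equation}\label{eq:param}
u\longmapsto u-\sum_{j\geqslant1}f(x_j,u(x_j))H_j
\end{equation}
is a bijection from the set of solutions of \eqref{eq:gen} onto the space of harmonic functions.
\end{theorem}

The first half of (c) is equivalent to the solvability of all linear equations $\Delta u=qu+g$. The second half resembles Malgrange's $P$-convexity condition for linear partial differential operators \cite{Mal}, imposed for all potentials at once. It cannot be omitted: Proposition~\ref{prop:ex} gives a graph on which all linear equations are solvable but a quadratic one is not.

Condition (c) fails on many homogeneous graphs. For instance, every infinite finitely generated group with torsion has a Cayley graph violating it, see Corollary~\ref{cor:group}. For autonomous equations, however, homogeneity alone is sufficient. Recall that $G$ is \emph{quasi-transitive} if its automorphism group has finitely many orbits on $V$.

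\begin{theorem}\label{thm:2}
Let $G$ be a quasi-transitive graph and $f:\R\to\R$ be continuous. Then the equation \eqref{eq:aut} has a solution. If $f>0$ on $[a,\infty)$, then it has a solution with $\min_Vu=a$.
\end{theorem}

Hence $\Delta u=e^u$ has a solution with any prescribed minimum on every Cayley graph of every infinite finitely generated group. This includes torsion groups and groups with property (T), which have no homomorphism onto $\Z$ along which the equation could be reduced to a recurrence.

Without homogeneity, there is a sharp dichotomy.

\begin{theorem}\label{thm:3}
Let $f:\R\to\R$ be continuous, and suppose that its limits at $+\infty$ and $-\infty$ exist in $[-\infty,+\infty]$, as is the case for monotone $f$. Then the equation \eqref{eq:aut} has a solution on every graph if and only if $f$ is bounded or has a zero. Otherwise it has no solution on some graph of maximal degree four.
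\end{theorem}

For the sufficiency of (c) in Theorem~\ref{thm:1}, we exhaust $V$ by finite sets which equal their hulls. A duality argument orders the vertices so that the equation can be corrected at one vertex at a time, which takes the place of the layer-by-layer extension in \cite{HLZ}. For the necessity, we extract from an infinite hull a sequence of test functions with a common sign pattern, and choose a quadratic nonlinearity with the same signs.

To prove Theorem~\ref{thm:2}, we solve the equation on large balls with a constant boundary value, chosen so that the minimum equals $a$. The one-sided bound $u\geqslant a$ and the equation carry an estimate from each vertex to its neighbours. This discrete technique is used for the Chern-Simons equation by Hua, Huang and Wang in the proof of \cite[Lemma 3.2]{HHW}. We deduce that the minimum points move away from the boundary, and pass to the limit after recentering by automorphisms. For Theorem~\ref{thm:3}, we build a chain of finite blocks along which bounds propagate independently of the finite trees attached to it. Deep trees then require more flux than the chain can supply.

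Section~\ref{sec:pre} collects the notation and the linear tools. Theorems~\ref{thm:1}, \ref{thm:2} and \ref{thm:3} are proved in Sections~\ref{sec:all}, \ref{sec:trans} and \ref{sec:general}, respectively.

\section{Preliminaries}\label{sec:pre}

\subsection{The setting of graphs}

We write $d$ for the graph distance, $B_r(x)=\{y:d(x,y)\leqslant r\}$, and $\delta_x$ for the indicator function of a vertex $x$. For $\Omega\subset V$, let $C(\Omega)$ be the space of real functions on $\Omega$, and put
$$\partial\Omega=\{y\in V\setminus\Omega:\ y\sim x\ \text{for some}\ x\in\Omega\},\qquad\overline\Omega=\Omega\cup\partial\Omega.$$
We set $\langle u,\varphi\rangle=\sum_{x\in V}u(x)\varphi(x)$ if one of the two functions has finite support. Rearranging finite sums gives Green's identity
\begin{equation}\label{eq:green}
\langle\Delta u,\varphi\rangle=\langle u,\Delta\varphi\rangle,\qquad u\in C(V),\ \varphi\in C_0(V),
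\end{equation}
and, for finite $\Omega$, the flux identity
\begin{equation}\label{eq:flux}
\sum_{x\in\Omega}\Delta u(x)=\sum_{\substack{x\in\Omega,\ y\in\partial\Omega\\ x\sim y}}(u(y)-u(x)).
\end{equation}

\subsection{Maximum principle and linear equations}

The two lemmas in this subsection are known, and we include their short proofs.

\begin{lemma}\label{lem:max}
Let $\Omega\subset V$ be finite and nonempty. For each $g\in C(\Omega)$ there is a unique function $v=\mathcal G_\Omega g$ on $V$ such that $-\Delta v=g$ on $\Omega$ and $v=0$ outside $\Omega$. If $g\geqslant0$, then $v\geqslant0$. In particular, $\Delta$ is injective on $C_0(V)$.
\end{lemma}

\begin{proof}
Suppose that $-\Delta v\geqslant0$ on $\Omega$, $v=0$ outside $\Omega$, and $\min v<0$. Every minimum point lies in $\Omega$, so all its neighbours are minimum points as well. By connectedness $v$ is a negative constant, which is absurd. Hence $v\geqslant0$. Applying this to $\pm v$ when $g=0$ gives uniqueness, and existence follows since $C(\Omega)$ is finite dimensional.
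\end{proof}

The next lemma is a form of the surjectivity theorems in \cite{CCD,Kal,KoS}.

\begin{lemma}\label{lem:inverse}
Let $q\in C(V)$, and suppose that $L=\Delta-q$ is injective on $C_0(V)$. Then there are functions $\eta_x\in C_0(V)$, $x\in V$, such that $Rg(x)=\langle g,\eta_x\rangle$ satisfies $LRg=g$ for all $g\in C(V)$.
\end{lemma}

\begin{proof}
Choose a linear map $\Lambda:C_0(V)\to C_0(V)$ with $\Lambda L=\mathrm{id}$ on $C_0(V)$, and put $\eta_x=\Lambda\delta_x$. Then $\langle Rg,\varphi\rangle=\langle g,\Lambda\varphi\rangle$ for $\varphi\in C_0(V)$. By \eqref{eq:green},
\[LRg(x)=\langle Rg,L\delta_x\rangle=\langle g,\Lambda L\delta_x\rangle=g(x).\qedhere\]
\end{proof}

\section{Existence theorems for arbitrary nonlinearities}\label{sec:all}

In this section we prove Theorem~\ref{thm:1} and then test condition (c) on several classes of graphs.

\subsection{The proof of Theorem~\ref{thm:1}}

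The set $\K(F)$ need not be a vector space, because supports may shrink under addition. The following lemma is a substitute for linearity.

\begin{lemma}\label{lem:hull}
Let $F\subset V$ be finite.
\begin{enumerate}[(i)]
\item Let $\psi\in\K(F)$ and $\varphi\in\K(F\cup\supp\psi)$, for instance $\varphi\in\K(F)$. For large $t>0$, the function $\chi=\varphi+t\psi$ belongs to $\K(F)$, has support $\supp\varphi\cup\supp\psi$, and has the sign of $\psi$ on $\supp\psi$.
\item Every finite subset of $\widehat F\setminus F$ lies in the support of a single function in $\K(F)$.
\item If $\widehat F$ is finite, then it equals its own hull.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $t$ so large that $t|\psi|>|\varphi|$ on $\supp\psi$. Then $\chi$ has the stated support and sign, and
$$\supp\Delta\chi\subset\supp\Delta\varphi\cup\supp\Delta\psi\subset F\cup\supp\chi.$$
This proves (i), and (ii) follows by applying (i) repeatedly. If $\widehat F$ is finite, then (ii) gives $\psi\in\K(F)$ with $\widehat F=F\cup\supp\psi$. For any $\varphi\in\K(\widehat F)$, (i) yields $\supp\varphi\subset\supp\chi\subset\widehat F$, which proves (iii).
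\end{proof}

The next lemma provides the corrections at single vertices.

\begin{lemma}\label{lem:peel}
Let $F\subsetneq S$ be finite subsets of $V$ with $\widehat F=F$. Then there exist $x\in S\setminus F$ and $w\in C_0(V)$ such that
$$w=0\quad\text{and}\quad\Delta w=\delta_x\quad\text{on}\ S.$$
\end{lemma}

\begin{proof}
Consider the subspace
$$W=\{(\Delta w)|_S:\ w\in C_0(V),\ w=0\ \text{on}\ S\}\subset C(S).$$
We extend functions on $S$ by zero. By \eqref{eq:green}, the orthogonal complement of $W$ in $C(S)$ is
$$W^\perp=\{\varphi\in C(S):\ \supp\Delta\varphi\subset S\}.$$
Suppose that $\delta_x\notin W$ for all $x\in S\setminus F$. Then for each such $x$, the set $\{\varphi\in W^\perp:\varphi(x)=0\}$ is a proper subspace of $W^\perp$. A real vector space is not a finite union of proper subspaces, so some $\varphi\in W^\perp$ vanishes nowhere on $S\setminus F$. Hence
$$\supp\Delta\varphi\subset S=F\cup\supp\varphi.$$
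This gives $\varphi\in\K(F)$ and $S\subset\widehat F=F$, a contradiction.
\end{proof}

We now show that an infinite hull obstructs solvability.

\begin{lemma}\label{lem:obstruct}
Suppose that a finite set $F$ has infinite hull. Then there are $\sigma:V\to\{-1,0,1\}$ and $c:V\to[0,\infty)$ such that the equation
\begin{equation}\label{eq:quad}
\Delta u=\sigma(x)\left(u^2+c(x)\right)
\end{equation}
has no solution.
\end{lemma}

\begin{proof}
Put $\psi_0=0$. Given $\psi_{k-1}\in\K(F)$, choose
$$y_k\in\widehat F\setminus(F\cup\supp\psi_{k-1})$$
and $\varphi\in\K(F)$ with $\varphi(y_k)\neq0$. By Lemma~\ref{lem:hull}(i), there is $\psi_k\in\K(F)$ which is nonzero at $y_k$ and has the sign of $\psi_{k-1}$ on $\supp\psi_{k-1}$. The vertices $y_k$ are distinct. Since the signs are consistent, there is $\sigma:V\to\{-1,0,1\}$ with
$$\sigma\psi_k=|\psi_k|\quad\text{for all}\ k.$$
Set
$$\alpha_k=\sum_{x\in\supp\psi_k}\frac{(\Delta\psi_k(x))^2}{4|\psi_k(x)|},\qquad\beta_k=1+\max_V|\Delta\psi_k|,\qquad c(y_k)=\frac{\alpha_k+k\beta_k}{|\psi_k(y_k)|},$$
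and let $c=0$ at all other vertices.

Suppose that $u$ solves \eqref{eq:quad}. Testing with $\psi_k$ and using \eqref{eq:green}, we get
$$\sum_{x\in V}|\psi_k(x)|\left(u(x)^2+c(x)\right)=\langle u,\Delta\psi_k\rangle.$$
Since $c\geqslant0$ and $\supp\Delta\psi_k\subset F\cup\supp\psi_k$, it follows that
\begin{align*}
\alpha_k+k\beta_k&\leqslant\sum_{x\in\supp\psi_k}\left(u(x)\Delta\psi_k(x)-|\psi_k(x)|u(x)^2\right)+\beta_k\sum_{x\in F}|u(x)|\\
&\leqslant\alpha_k+\beta_k\sum_{x\in F}|u(x)|.
\end{align*}
Thus $\sum_{x\in F}|u(x)|\geqslant k$ for every $k$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Clearly (a) implies (b).

(b)$\Rightarrow$(c). By Lemma~\ref{lem:obstruct}, all finite sets have finite hulls. Let $\varphi\in\K(\emptyset)$, so that $\Delta\varphi=q\varphi$ on $V$ for some $q$. By (b), there is a solution of $\Delta u=qu+\varphi$. Then
$$\langle\varphi,\varphi\rangle=\langle(\Delta-q)u,\varphi\rangle=\langle u,(\Delta-q)\varphi\rangle=0.$$
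Hence $\varphi=0$, and the empty set has empty hull.

(c)$\Rightarrow$(d). Fix $o\in V$. Let $F_0=\emptyset$, and let $F_k$ be the hull of $F_{k-1}\cup B_k(o)$ for $k\geqslant1$. By (c) and Lemma~\ref{lem:hull}(iii), these sets are finite, equal their own hulls, and exhaust $V$. Starting from $S=F_k$, apply Lemma~\ref{lem:peel} with $F=F_{k-1}$, remove from $S$ the vertex it provides, and repeat until $S=F_{k-1}$. List $F_k\setminus F_{k-1}$ in the reverse order of removal, and concatenate these lists for $k=1,2,\ldots$. We obtain an enumeration $x_1,x_2,\ldots$ of $V$ and functions $w_i\in C_0(V)$ with
\begin{equation}\label{eq:w}
w_i=0\quad\text{and}\quad\Delta w_i=\delta_{x_i}\quad\text{on}\ \{x_1,\ldots,x_i\}.
\end{equation}
For a fixed $j$, define
$$t_j=1,\qquad t_k=-\sum_{i=j}^{k-1}t_i\Delta w_i(x_k)\ \ (k>j),\qquad H_j=\sum_{i\geqslant j}t_iw_i.$$
By \eqref{eq:w}, the last sum is finite at every vertex and vanishes at $x_1,\ldots,x_j$. Moreover $\Delta H_j(x_k)=0$ for $k<j$, while for $k\geqslant j$,
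$$\Delta H_j(x_k)=t_k+\sum_{i=j}^{k-1}t_i\Delta w_i(x_k)=\delta_{x_j}(x_k).$$

(d)$\Rightarrow$(a). For $u\in C(V)$, let $h$ be its image under \eqref{eq:param}. The sum there is finite at every vertex, and
\begin{equation}\label{eq:volterra}
u(x_k)=h(x_k)+\sum_{j<k}f(x_j,u(x_j))H_j(x_k),\qquad k\geqslant1.
\end{equation}
For any given $h$, the recursion \eqref{eq:volterra} determines exactly one $u$. Thus \eqref{eq:param} is a bijection of $C(V)$. Since $\Delta h=\Delta u-f(\cdot,u)$, the function $u$ solves \eqref{eq:gen} if and only if $h$ is harmonic. This proves the last assertion of the theorem, and taking $h=0$ gives (a).
\end{proof}

\subsection{Examples and applications}

We first show that linear solvability does not imply nonlinear solvability.

\begin{prop}\label{prop:ex}
There is a graph of maximal degree four on which $\Delta u=qu+g$ is solvable for all $q,g\in C(V)$, but condition (b) of Theorem~\ref{thm:1} fails.
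\end{prop}

\begin{proof}
Take vertices $a_k,b_k,c_{k,j}$ for $k\in\Z$ and $j\geqslant0$, with edges
$$a_k\sim a_{k+1},\quad b_k\sim a_{k+1},\quad a_k\sim c_{k,0},\quad b_k\sim c_{k,0},\quad c_{k,j}\sim c_{k,j+1}.$$
Let $\varphi\in\K(\emptyset)$, so that $\Delta\varphi$ vanishes wherever $\varphi$ does. If $\varphi(c_{k,j})\neq0$ and $j$ is maximal for this $k$, then $\varphi(c_{k,j+1})=0\neq\Delta\varphi(c_{k,j+1})$, which is impossible. Hence $\varphi$ vanishes at all $c_{k,j}$, and
$$\varphi(a_k)+\varphi(b_k)=\Delta\varphi(c_{k,0})=0.$$
If $\varphi\neq0$, take the least $k$ with $\varphi(a_k)\neq0$. Then $\varphi(b_{k-1})=0$ and $\Delta\varphi(b_{k-1})=\varphi(a_k)\neq0$, a contradiction. Thus every $\Delta-q$ is injective on $C_0(V)$, and Lemma~\ref{lem:inverse} solves all linear equations.

Now let $f(a_k,s)=s^2-4s+1$, $f(b_k,s)=-s^2-2s$ and $f(c_{k,j},s)=0$. Suppose that $u$ solves \eqref{eq:gen}, and put $\xi_k=u(a_k)+u(b_k)$. Since
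$$\Delta u(a_k)-\Delta u(b_k)=\xi_{k-1}-4u(a_k)+2u(b_k),$$
we obtain
$$\xi_{k-1}=u(a_k)^2+u(b_k)^2+1\geqslant\max\{1,\xi_k+\tfrac12\}.$$
Hence $1\leqslant\xi_k\leqslant\xi_0-k/2$ for all $k\geqslant0$, which is absurd.
\end{proof}

Condition (c) follows from a strong enough isoperimetric inequality, with no reference to layers.

\begin{corollary}\label{cor:iso}
Suppose that all degrees are at most $D$, and that $|\partial S|\geqslant\alpha|S|$ for all finite $S\subset V$, where $\alpha>D/2$. Then \eqref{eq:gen} has a solution for every $f$.
\end{corollary}

\begin{proof}
Let $\varphi\in\K(F)$ and $S=\supp\varphi$. For $y\in\partial S\setminus F$ we have $\sum_{x\sim y}\varphi(x)=0$, so $y$ has at least two neighbours in $S$. Counting the edges from $S$ to $\partial S$ gives $2|\partial S|-|F|\leqslant D|S|$, and hence $|S|\leqslant|F|/(2\alpha-D)$. By Lemma~\ref{lem:hull}(ii), $|\widehat F\setminus F|$ satisfies the same bound. This proves (c).
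\end{proof}

The next corollary treats arbitrary generating sets. The use of extreme levels of a homomorphism onto $\Z$ is familiar, compare \cite{GP} and the semidirect products in \cite{HLZ}.

\begin{corollary}\label{cor:group}
Let $\Gamma$ be an infinite finitely generated group.
\begin{enumerate}[(i)]
\item If there is a surjective homomorphism $\ell:\Gamma\to\Z$ and the group ring $\R[\Gamma]$ has no zero divisors, then every Cayley graph of $\Gamma$ satisfies (c).
\item If $\Gamma$ is not torsion-free, then some Cayley graph of $\Gamma$ violates (c).
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $\Sigma$ be the finite symmetric generating set, so that $g\sim gs$ for $s\in\Sigma$, and let $m=\max_\Sigma\ell\geqslant1$. Identify $C_0(\Gamma)$ with $\R[\Gamma]$, and let $\tau$ be the sum of all $s\in\Sigma$ with $\ell(s)=m$. Multiplication by $\tau$ is injective. So for finite $Y\subset\Gamma$ the space $\{\psi\in\R[\Gamma]:\supp(\psi\tau)\subset Y\}$ is finite dimensional, and the union $Y^*$ of the supports of its elements is finite.

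Let $0\neq\varphi\in\K(F)$. Denote by $\varphi_j$ the part of $\varphi$ on $\{\ell=j\}$, and put $S_j=\supp\varphi\cap\{\ell\geqslant j\}$. If $\ell(g)=j+m$ and $g\notin F\cup\overline{S_{j+1}}$, then $\varphi(g)=0$ and $0=\Delta\varphi(g)=(\varphi_j\tau)(g)$. Therefore
\begin{equation}\label{eq:levels}
\supp(\varphi_j\tau)\subset F\cup\overline{S_{j+1}}.
\end{equation}
For the largest $j$ with $\varphi_j\neq0$, this gives $F\neq\emptyset$ and $j\leqslant j_1:=\max_F\ell$. Replacing $\ell$ by $-\ell$, we also get $\ell\geqslant j_0:=\min_F\ell$ on $\supp\varphi$. Define finite sets, independent of $\varphi$, by
$$Y_{j_1+1}=\emptyset,\qquad Y_j=Y_{j+1}\cup(F\cup\overline{Y_{j+1}})^*.$$
By \eqref{eq:levels} and descending induction, $S_j\subset Y_j$. Hence $\widehat F\subset F\cup Y_{j_0}$, and (c) holds.

(ii) Let $\Gamma_0$ be a nontrivial finite subgroup, and $\Sigma_0$ be a finite symmetric generating set containing $1$. Put $P=\Gamma_0\Sigma_0\Gamma_0$ and $\Sigma=P\setminus\{1\}$. For $g\in\Gamma_0\setminus\{1\}$ we have $B_1(g)=gP=P=B_1(1)$. Thus $\delta_1-\delta_g\in\K(\emptyset)$.
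\end{proof}

\section{Existence theorems on quasi-transitive graphs}\label{sec:trans}

In the three lemmas of this section, $G$ has degrees at most $D$, and $f$ is continuous and positive on $[a,\infty)$. We define an increasing sequence by
$$M_0=a,\qquad M_{r+1}=a+D(M_r-a)+\max_{[a,M_r]}f.$$
We begin with the estimate around a minimum point.

\begin{lemma}\label{lem:prop}
Let $\Omega\subset V$ be finite, and let $u:V\to[a,\infty)$ satisfy
$$\Delta u(x)\leqslant\max_{[a,u(x)]}f\quad\text{for}\ x\in\Omega.$$
Suppose that $u(z)=a$ for some $z\in\Omega$, and put $\rho=d(z,V\setminus\Omega)$. Then $u\leqslant M_r$ on $B_r(z)$ for $0\leqslant r\leqslant\rho$.
\end{lemma}

\begin{proof}
The case $r=0$ is clear. Assume the estimate for some $r<\rho$, and let $x\in B_r(z)\subset\Omega$ and $y\sim x$. Since $u\geqslant a$,
\[u(y)-a\leqslant\sum_{y'\sim x}(u(y')-a)=\Delta u(x)+\deg(x)(u(x)-a)\leqslant M_{r+1}-a.\qedhere\]
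\end{proof}

Next we solve a Dirichlet problem in which the minimum is prescribed and the boundary value is an unknown.

\begin{lemma}\label{lem:finite}
For every finite nonempty $\Omega\subset V$, there exist $u\in C(V)$, $t\in\R$ and $z\in\Omega$ such that
\begin{equation}\label{eq:dir}
\left\{
\begin{aligned}
&\Delta u=f(u)&&\text{on}\ \Omega,\\
&u=t&&\text{on}\ V\setminus\Omega,\\
&a=u(z)\leqslant u\leqslant t&&\text{on}\ V.
\end{aligned}
\right.
\end{equation}
Moreover $t\leqslant M_\rho$, where $\rho=d(z,V\setminus\Omega)$.
\end{lemma}

\begin{proof}
Put $M=M_{|\Omega|}$ and $f_M(s)=f(\min\{s,M\})$ for $s\geqslant a$. For $v:\Omega\to[a,\infty)$, let $w_v=\mathcal G_\Omega(f_M(v))$. By Lemma~\ref{lem:max},
$$0\leqslant w_v\leqslant b:=\max_{[a,M]}f\cdot\max_\Omega\mathcal G_\Omega1.$$
Hence
$$v\longmapsto\Big(a+\max_\Omega w_v-w_v\Big)\Big|_\Omega$$
is a continuous map of the cube $[a,a+b]^\Omega$ into itself. By Brouwer's theorem it has a fixed point $v$. Set $t=a+\max_\Omega w_v$ and $u=t-w_v$, and let $z\in\Omega$ be a maximum point of $w_v$. Then $u=v$ on $\Omega$, and \eqref{eq:dir} holds with $f_M$ in place of $f$.

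Since $f_M(s)\leqslant\max_{[a,s]}f$, Lemma~\ref{lem:prop} applies to $u$. The ball $B_\rho(z)$ contains a vertex outside $\Omega$, and $\rho\leqslant|\Omega|$. Thus $t\leqslant M_\rho\leqslant M$, and so $f_M(u)=f(u)$.
\end{proof}

Fix $o\in V$, and let $u_n,t_n,z_n,\rho_n$ be given by Lemma~\ref{lem:finite} for $\Omega=B_n(o)$. The minimum points cannot stay near the boundary.

\begin{lemma}\label{lem:far}
We have $\rho_n\to\infty$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Put $c_r=\min_{[a,M_r]}f>0$. Since $a\leqslant u_n\leqslant M_{\rho_n}$, we have $\Delta u_n\geqslant c_{\rho_n}$ on $B_n(o)$. So every $x\in B_n(o)$ has a neighbour $y$ with
$$u_n(y)\geqslant u_n(x)+c_{\rho_n}/D.$$
Starting from $o$, we can take $n$ such steps inside $B_n(o)$. This gives
$$n\leqslant\frac{D(M_{\rho_n}-a)}{c_{\rho_n}}.$$
Hence $\rho_n$ takes each value for only finitely many $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
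A quasi-transitive graph has bounded degrees. Suppose first that $f>0$ on $[a,\infty)$. After passing to a subsequence, all $z_n$ lie in the orbit of one vertex $p$. Choose automorphisms $\gamma_n$ with $\gamma_n(p)=z_n$, and set $v_n=u_n\circ\gamma_n$. By Lemmas~\ref{lem:prop} and \ref{lem:far}, for each $r$ and all large $n$,
$$v_n(p)=a,\qquad\Delta v_n=f(v_n)\ \ \text{and}\ \ a\leqslant v_n\leqslant M_r\ \ \text{on}\ B_r(p).$$
A diagonal subsequence converges pointwise to a function $u$. Since $G$ is locally finite and $f$ is continuous, $u$ solves \eqref{eq:aut}, and $\min_Vu=u(p)=a$.

Now let $f$ be any continuous function. If it has a zero, then there is a constant solution. If $f>0$ on $\R$, we are in the case just treated. If $f<0$ on $\R$, we solve $\Delta v=-f(-v)$ and take $u=-v$.
\end{proof}

\section{Existence and nonexistence theorems on general graphs}\label{sec:general}

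Until the proof of Theorem~\ref{thm:3}, we assume that $f$ is continuous and that
\begin{equation}\label{eq:hyp}
f>0\ \ \text{on}\ \R,\qquad\lim_{s\to+\infty}f(s)=+\infty\ \ \text{or}\ \ \lim_{s\to-\infty}f(s)=+\infty.
\end{equation}

Given a sequence $\mathbf L=(L_k)_{k\geqslant1}$ of nonnegative integers, we construct a graph $G_{\mathbf L}$. Take vertices $p_0,q_0$ and blocks $U_k=\{x_k,y_k,z_k,p_k,q_k\}$, $k\geqslant1$, with edges
$$x_k\sim p_{k-1},p_k,\qquad y_k\sim p_{k-1},q_k,\qquad z_k\sim q_{k-1},p_k,q_k.$$
For each $k\geqslant1$, add a rooted tree $T_k$ in which every vertex of depth less than $L_k$ has two children and the vertices of depth $L_k$ have none. Join its root $r_k$, which has depth zero, to $x_k$. The graph $G_{\mathbf L}$ is connected and has maximal degree four.

For a solution $u$ of \eqref{eq:aut} on $G_{\mathbf L}$, we write
$$N_k=\max_{U_k}|u|,\qquad\theta_k=u(x_k)-u(r_k).$$
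The first lemma bounds the depth of a tree in terms of the flux $\theta_k$.

\begin{lemma}\label{lem:tree}
We have $\theta_k>0$. If $N_k\leqslant A$ and $\theta_k\leqslant A$, then
$$2^{L_k}\min_{[-3A,A]}f\leqslant A.$$
\end{lemma}

\begin{proof}
For $v\in T_k$, let $v^-$ be its parent, where $r_k^-=x_k$, and let $T(v)$ consist of $v$ and its descendants. By \eqref{eq:flux},
$$\theta(v):=u(v^-)-u(v)=\sum_{w\in T(v)}f(u(w))>0.$$
In particular $\theta_k=\theta(r_k)>0$, and if $v$ has children $v',v''$, then $\theta(v')+\theta(v'')<\theta(v)$. By always choosing a child with the smaller flux, we find a path $r_k=v_0,v_1,\ldots,v_{L_k}$ with $\theta(v_j)\leqslant2^{-j}A$. At its last vertex,
$$u(v_{L_k})=u(x_k)-\sum_{j=0}^{L_k}\theta(v_j)\in[-3A,A]$$
and $f(u(v_{L_k}))=\theta(v_{L_k})\leqslant2^{-L_k}A$, which proves the lemma.
\end{proof}

The second lemma propagates bounds from one block to the next. It is essential that they do not depend on $\mathbf L$.

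\begin{lemma}\label{lem:block}
There is a function $\Psi:(0,\infty)\to(0,\infty)$, depending only on $f$, such that for every $\mathbf L$, every solution on $G_{\mathbf L}$ and every $k\geqslant1$,
$$N_k\leqslant N\quad\Longrightarrow\quad N_{k+1}\leqslant\Psi(N)\ \ \text{and}\ \ \theta_{k+1}\leqslant\Psi(N).$$
\end{lemma}

\begin{proof}
In this proof, ``bounded'' means bounded in terms of $N$ and $f$ only. Let $X,Y,Z,P,Q$ be the values of $u$ at $x_{k+1},y_{k+1},z_{k+1},p_{k+1},q_{k+1}$. The equations at $p_k$ and $q_k$ read
\begin{align*}
X+Y&=f(u(p_k))+4u(p_k)-u(x_k)-u(z_k),\\
Z&=f(u(q_k))+3u(q_k)-u(y_k)-u(z_k).
\end{align*}
Hence $X+Y$ and $Z$ are bounded. The equations at $x_{k+1}$, $y_{k+1}$ and $z_{k+1}$ read
\begin{equation}\label{eq:three}
\begin{aligned}
P&=f(X)+2X+\theta_{k+1}-u(p_k),\\
Q&=f(Y)+2Y-u(p_k),\\
P+Q&=f(Z)+3Z-u(q_k).
\end{aligned}
\end{equation}
Eliminating $P$ and $Q$, we obtain
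$$f(X)+f(Y)+\theta_{k+1}=f(Z)+3Z-2(X+Y)+2u(p_k)-u(q_k).$$
The right-hand side is bounded. The three terms on the left are positive by \eqref{eq:hyp} and Lemma~\ref{lem:tree}, so each of them is bounded. By \eqref{eq:hyp}, $X$ and $Y$ are both bounded from above or both bounded from below. As $X+Y$ is bounded, so are $|X|$ and $|Y|$. Finally, \eqref{eq:three} bounds $P$ and $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
If $f$ has a zero, then there is a constant solution on every graph. Suppose that $f$ is bounded, and let $G$ be any graph. By Lemma~\ref{lem:max}, we may apply Lemma~\ref{lem:inverse} with $q=0$ to obtain $R$ and $\eta_x$. Put
$$b(x)=\sup_\R|f|\cdot\sum_{y\in V}|\eta_x(y)|,\qquad\mathcal C=\prod_{x\in V}[-b(x),b(x)].$$
The set $\mathcal C$ is convex, and compact for pointwise convergence. The map $u\mapsto R(f(u))$ sends $\mathcal C$ into itself, and it is continuous because each $\eta_x$ has finite support. By the Schauder-Tychonoff theorem it has a fixed point, which solves \eqref{eq:aut}.

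Now suppose that $f$ is unbounded and has no zero. Replacing $u$ by $-u$ and $f(s)$ by $-f(-s)$ if necessary, we may assume that $f>0$. One of its two limits is infinite, so \eqref{eq:hyp} holds. For $k\geqslant2$, let
$$A_k=\underbrace{\Psi\circ\cdots\circ\Psi}_{k-1}(k).$$
These numbers depend only on $f$. Put $L_1=0$, and for $k\geqslant2$ choose $L_k$ so large that
$$2^{L_k}\min_{[-3A_k,A_k]}f>A_k.$$
Suppose that $u$ solves \eqref{eq:aut} on $G_{\mathbf L}$, and take an integer $k\geqslant\max\{2,N_1\}$. Applying Lemma~\ref{lem:block} $k-1$ times, we get $N_k\leqslant A_k$ and $\theta_k\leqslant A_k$. By Lemma~\ref{lem:tree}, this contradicts the choice of $L_k$.
\end{proof}

\begin{remark}
The limits of $f$ are used only to obtain \eqref{eq:hyp}. We leave open the case of unbounded $f$ without zeros for which $|f|$ tends to infinity at neither end of the real line.
\end{remark}

\begin{thebibliography}{HHW23}

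\bibitem[CCD12]{CCD}
Tullio Ceccherini-Silberstein, Michel Coornaert, and J\'ozef Dodziuk.
\newblock The surjectivity of the combinatorial Laplacian on infinite graphs.
\newblock {\em L'Enseignement Math\'ematique}, 58:125--130, 2012.

\bibitem[GJ18]{GJ}
Huabin Ge and Wenfeng Jiang.
\newblock Kazdan-Warner equation on infinite graphs.
\newblock {\em Journal of the Korean Mathematical Society}, 55, 2018.

\bibitem[GLY17]{GLY}
Alexander Grigor'yan, Yong Lin, and Yunyan Yang.
\newblock Existence of positive solutions to some nonlinear equations on locally finite graphs.
\newblock {\em Science China Mathematics}, 60:1311--1324, 2017.

\bibitem[GP21]{GP}
Rostislav Grigorchuk and Christophe Pittet.
\newblock Laplace and Schr\"odinger operators without eigenvalues on homogeneous amenable graphs.
\newblock {\em arXiv:2102.13542}, 2021.

\bibitem[HHW23]{HHW}
Bobo Hua, Genggeng Huang, and Jiaxuan Wang.
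\newblock The existence of topological solutions to the Chern-Simons model on lattice graphs.
\newblock {\em arXiv:2310.13905}, 2023.

\bibitem[HLZ26]{HLZ}
Bobo Hua, Yong Lin, and Haohang Zhang.
\newblock Solvability of semilinear elliptic equations on infinite graphs.
\newblock {\em arXiv:2609.07994}, 2026.

\bibitem[Kal16]{Kal}
Thomas Kalmes.
\newblock A short remark on the surjectivity of the combinatorial Laplacian on infinite graphs.
\newblock {\em RACSAM}, 110, 2016. arXiv:1412.5854.

\bibitem[Kel57]{Kel}
Joseph B. Keller.
\newblock On solutions of $\Delta u=f(u)$.
\newblock {\em Communications on Pure and Applied Mathematics}, 10:503--510, 1957.

\bibitem[KS18]{KeS}
Matthias Keller and Michael Schwarz.
\newblock The Kazdan-Warner equation on canonically compactifiable graphs.
\newblock {\em Calculus of Variations and Partial Differential Equations}, 57, 2018.

\bibitem[KS20]{KoS}
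Jannis Koberstein and Marcel Schmidt.
\newblock A note on the surjectivity of operators on vector bundles over discrete spaces.
\newblock {\em Archiv der Mathematik}, 114, 2020. arXiv:1905.06713.

\bibitem[Mal56]{Mal}
Bernard Malgrange.
\newblock Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution.
\newblock {\em Annales de l'Institut Fourier}, 6:271--355, 1956.

\bibitem[Oss57]{Oss}
Robert Osserman.
\newblock On the inequality $\Delta u\geqslant f(u)$.
\newblock {\em Pacific Journal of Mathematics}, 7:1641--1647, 1957.

\end{thebibliography}

\end{document}
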